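\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\Yb}{\overline{Y}_G}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
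\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\uPi}{\underline{\Pi}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\eo}{e'_{\mathrm{ord}}}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Pra}{\mathrm{Pr}_{\alpha,*}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\pr}{pr}
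\DeclareMathOperator{\tr}{tr}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Asai--Flach classes in Hida families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loeffler and Sheth (2025) that the Asai--Flach classes of prime-to-$p$ level are interpolated, with an explicit Euler factor, along a Hida family of Hilbert modular forms over a real quadratic field. The interpolating class is built directly from Siegel units, and the Euler factor is found by counting cosets, at split and inert primes alike. The proof uses no derived control theorem, local multiplicity-one theorem or zeta integral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This note revisits the main theorem of Loeffler and Sheth \cite{LS25}, which belongs to a line of work on deforming motivic cohomology classes $p$-adically. Bertolini, Darmon and Rotger \cite{BDR15} placed the Beilinson--Flach elements in Hida families. Lei, Loeffler and Zerbes \cite{LLZ14} extended these elements to an Euler system, and Kings, Loeffler and Zerbes \cite{KLZ20,KLZ17} showed that one family of classes recovers the geometric classes in all weights.

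The counterparts of these elements on a Hilbert modular surface are the Asai--Flach classes of \cite{LLZ18}. Their interpolation in Hida families is \cite[Theorem C]{LS25}, and it is an ingredient in the work of Grossi, Loeffler and Zerbes \cite{GLZ25} on the Bloch--Kato conjecture. We give a simpler proof of that theorem, with the same hypotheses and the same interpolation formula.

\subsection{Overview of results}

Let $F$ be a real quadratic field and $p$ an odd prime unramified in $F$. Let $\bH$ be the ordinary Iwasawa cohomology, in degree 2, of the tower of Hilbert modular surfaces of tame level $\fN$ used in \cite{LS25}. It is a module over a three-variable Iwasawa algebra $\Lambda$. There are two preliminary results.

\begin{lettertheorem}[Theorem \ref{thm:control}]
The $\Lambda$-module $\bH$ is finitely generated. Its localization at a non-Eisenstein eigenvalue system of classical weight is flat over $\Lambda$, and specializes to the corresponding part of the cohomology at Iwahori level.
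\end{lettertheorem}

\begin{lettertheorem}[Theorem \ref{thm:iwahori}]
There is a class $z_\infty\in H^1_{\Iw}(\QQ(\mu_{p^\infty}),\bH)$ which interpolates the ordinary parts of the Asai--Flach classes of Iwahori level.
\end{lettertheorem}

In the main theorem, $c>1$ is an integer prime to $6p\fN$. We write $\alpha_\fp,\beta_\fp$ for the ordinary and non-ordinary Hecke parameters at $\fp\mid p$, and $\alpha_p,\beta_p$ for their products over $\fp\mid p$. Put
\[
\cR(X)=\begin{cases}
(1-\beta_pX)(1-\alpha_p\beta_pX^2)&\text{if $p$ is inert},\\
(1-\alpha_{\fp_1}\beta_{\fp_2}X)(1-\beta_{\fp_1}\alpha_{\fp_2}X)(1-\beta_{\fp_1}\beta_{\fp_2}X)&\text{if $p=\fp_1\fp_2$}.
\end{cases}
\]

\begin{lettertheorem}[Loeffler--Sheth]\label{thm:main}
Every ordinary cohomological cuspidal representation of conductor $\fN$ lies in an ordinary family over a disc $\cC$ in weight space. For any such family $\uPi$, the Galois representation $M(\uPi)^*$ is free of rank $4$ over $\cC$, and its fibre at a classical weight $\lambda=(k_1,k_2,t_1,t_2)$ is canonically the dual Asai representation of the specialization $\Pi=\Pi[\lambda]$. There is a class
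\[ {}_c\mathcal{AF}(\uPi)\in H^1_{\Iw}(\QQ(\mu_{p^\infty}),M(\uPi)^*) \]
such that, for all classical $\lambda\in\cC$ and $0\le j\le\min(k_1,k_2)$,
\[
\operatorname{sp}_{(\lambda,h)}\big({}_c\mathcal{AF}(\uPi)\big)=
\frac{\big(c^2-c^{2(h-w)}\omega_\Pi(c)\big)\big(1-\frac{p^h}{\alpha_p}\big)\cR(p^{-1-h})}
{(-\sqrt{\Delta_F})^j\,j!\binom{k_1}{j}\binom{k_2}{j}}\ \AF^{[\Pi,j]}.
\]
Here $h=t_1+t_2+j$ and $w=k_i+2t_i$, and $\AF^{[\Pi,j]}$ is the Asai--Flach class of level $\fN$.
\end{lettertheorem}

\subsection{Relation to earlier work}

The proof in \cite{LS25} has three substantial inputs. We replace each of them by a direct argument, given here in full.

\begin{enumerate}[(1)]
\item The family is obtained there from a Tor spectral sequence, which rests on the perfect complexes of \cite{She25,LRZ24}. We use only long exact sequences. The tools are Hida's contraction argument \cite{Hid88} and Nakayama's lemma for half-exact functors, an idea which goes back to Grothendieck (see \cite{OB72}).

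\item The class is obtained there from the $\Lambda$-adic theory of \cite[\S\S6--9]{LLZ18} for an auxiliary group $G^*$. We push Siegel units straight into the Hilbert modular tower. This takes one orbit computation, an instance of Loeffler's method \cite{Loe21}, and one congruence, an instance of the twisting argument of \cite{KLZ17,LRZ24}. These two ideas are due to those authors. The treatment of global units follows \cite{Loe21,She25,LS25}.

\item The factor $\cR$ is obtained there from norm relations of \cite{LLZ18} if $p$ is inert. If $p$ is split, it comes from the multiplicity-one theorem of \cite{HS01} and a zeta integral. We observe that in both cases each term of the $p$-stabilization reduces to a spherical Hecke operator, by translating and averaging under $\GL_2(\Qp)$. No condition on the narrow class group arises. The equivariant formalism is that of \cite{LSZ22,Gro20}. The closest precedents are the computation for Beilinson--Flach elements in \cite[\S5.7]{KLZ17} and the cyclicity theorem of Groutides \cite{Grou24}, which explains why equivariance alone should suffice.
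\end{enumerate}

We quote only the classical facts on Hilbert modular forms in \S\ref{sec:asai} and the theory of Eisenstein classes on modular curves (Theorem \ref{thm:eis}). Of the Asai--Flach classes we use only the definition. The spectral sequence of \cite{LS25}, and the comparison made there with the Iwasawa classes of \cite{LLZ18}, are neither needed nor reproved.

\section{Background on Hilbert modular surfaces}

\subsection{Notation}

Fix an isomorphism $\mathbb{C}\cong\Qbar_p$. Let $E/\Qp$ be a finite extension, with integers $\cO$, containing the images of the embeddings $\sigma_1,\sigma_2$ of $F$. Write $\cO_F=\ZZ+\ZZ a$ with $\sigma_1(a)-\sigma_2(a)=\sqrt{\Delta_F}$. As in \cite{LS25}, the ideal $\fN$ is prime to $p$ and divides none of $2$, $3$, $\Delta_F$. Let $N\ge4$ generate $\fN\cap\ZZ$.

Put $H=\GL_2\subset G=\operatorname{Res}_{F/\QQ}\GL_2$. For $\fp\mid p$ let $\tau_\fp=\diag(p,1)$ and $\delta_\fp=\diag(1,p)$ in $\GL_2(F_\fp)$. Their products over $\fp\mid p$ are denoted by $\tau,\delta\in H(\Qp)$.

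\subsection{Shimura varieties and pushforward maps}

Away from $p$ our level is always the group of integral matrices with bottom row $(0,1)$ modulo $\fN$. So we index the modular curves $Y_H(\Gamma)$ and the Hilbert modular surfaces $Y_G(K)$, which are smooth $\QQ$-varieties, by open subgroups $\Gamma\subset H(\Zp)$ and $K\subset G(\Zp)$. We write $\Yb(K)$ for the base change to $\Qbar$.

Let $\cE$ be the closure, in the centre of $G(\Zp)$, of the group of units congruent to $1$ modulo $\fN$. By the assumption on $\fN$, the two towers are \'etale and Galois with groups $H(\Zp)$ and $G(\Zp)/\cE$; see \cite[Lemma 2.1]{Dim09}. \emph{All our levels $K$ contain $\cE$.} For $r\ge1$ put
\[
I_r=\{g\equiv\stbt{*}{*}{0}{*}\bmod p^r\},\qquad
K_r=\{g\equiv\stbt{u}{*}{0}{u}\bmod p^r\text{ for some }u\in\cE\},
\]
and let $K_0=I_1$ and $K_\sph=G(\Zp)$.

A continuous representation of $K/\cE$ or of $\Gamma$ defines an \'etale sheaf. Cohomology with profinite coefficients will mean the inverse limit over the finite quotients of the coefficients. For $E$-coefficients we invert $p$.

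Let $g\in G(\Qp)$ satisfy $g^{-1}\Gamma g\subset K$. Right translation by $g$ is a finite morphism $Y_H(\Gamma)\to Y_G(K)$. We write $g_*$ for its pushforward, combined with the action of $g^{-1}$ on the coefficients. It raises the degree by $2$ and the Tate twist by $1$. We also write $g_*$ for the analogous degree-preserving maps within one tower, and $\tr$ when $g=1$. The transposed Hecke operator
\[ [K\theta K']' \]
is pullback from level $K$ to level $K\cap\theta K'\theta^{-1}$, followed by $\theta_*$ to level $K'$. We need the usual Mackey formula (cf.\ \cite{Loe21}).

\begin{lemma}\label{lem:mackey}
Suppose $g^{-1}\Gamma g\subset K$, and write $gK\theta K'=\bigsqcup_i\Gamma g_iK'$. For a class $x$ on $Y_H(\Gamma)$,
\[ [K\theta K']'\,g_*(x)=\sum_i g_{i,*}\big(x|_{\Gamma\cap g_iK'g_i^{-1}}\big). \]
If $Y_H(\Gamma)$ is a scheme over a number field $k$, the same holds for pushforwards to $Y_G(-)_k$.
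\end{lemma}

\begin{proof}
Since both levels contain $\cE$, the covering $Y_G(K\cap\theta K'\theta^{-1})\to Y_G(K)$ is the one attached to the $K$-set $K\theta K'/K'$. Its pullback to $Y_H(\Gamma)$ is attached to the $\Gamma$-set $gK\theta K'/K'$, so it is $\bigsqcup_iY_H(\Gamma\cap g_iK'g_i^{-1})$. Pushforward commutes with \'etale base change.
\end{proof}

\subsection{Coefficient sheaves}

A \emph{classical weight} is a tuple of integers $\lambda=(k_1,k_2,t_1,t_2)$ with $k_i\ge0$, such that $w=k_i+2t_i$ is independent of $i$ and $\Nm^w$ is trivial on $\cE$. Let $\sH^{[\lambda]}$ be the space of polynomials in $E[x_1,y_1,x_2,y_2]$ which are homogeneous of degree $k_i$ in $(x_i,y_i)$, with the action
\[
g^{-1}P=\prod_i\sigma_i(\det g)^{t_i}\cdot P\Big(\sigma_1(g)\tbinom{x_1}{y_1},\ \sigma_2(g)\tbinom{x_2}{y_2}\Big).
\]
This is the dual of $\bigotimes_i(\operatorname{Sym}^{k_i}\otimes\det^{t_i})$. Let $\sH^{[\lambda]}_\cO$ be the lattice of polynomials over $\cO$, and put $b_\lambda=y_1^{k_1}y_2^{k_2}$.

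\subsection{Normalized Hecke operators}

Let $K$ be one of the groups $I_r$, $K_r$. With coefficients $\sH^{[\lambda]}$, put $\cU'_\fp=[K\tau_\fp K]'$ and $\cU'_p=[K\tau K]'$. \emph{On the lattice and its quotients we always normalize the action of $\tau_\fp^{-1}$ by omitting the determinant factor.} Thus $\tau^{-1}$ substitutes $px_i$ for $x_i$. The resulting operators are written $U'_\fp$ and $U'_p$, so that $\cU'_p=p^{t_1+t_2}U'_p$. We have
\begin{equation}\label{eq:cosets}
K\tau K=\bigsqcup_{b\in\cO_F/p}\stbt{p}{b}{0}{1}K,
\end{equation}
and similarly for $\tau_\fp$ and $\tau^s$. The representatives do not depend on $K$, so these operators commute with the trace maps between such levels. Also $(U'_p)^s=[K\tau^sK]'$.

With finite coefficients, $U'_p$ is killed by a monic polynomial. This holds over $\Qbar$ by finiteness, and then over number fields by the Hochschild--Serre spectral sequence. Hence the idempotent $\eo=\lim(U'_p)^{s!}$ is defined on all our cohomology groups at these levels, and $U'_p$ is invertible on its image.

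\subsection{Asai Galois representations}\label{sec:asai}

The operators $\cT_\fq,\cS_\fq$, for $\fq\nmid p\fN$, will also act through their transposes. Call a $\Qbar_p$-valued eigenvalue system \emph{Eisenstein} if it has the form
\begin{equation}\label{eq:eis}
\cT_\fq\longmapsto\psi_1(\fq)\Nm(\fq)^{m_1}+\psi_2(\fq)\Nm(\fq)^{m_2},
\end{equation}
where $m_i\in\ZZ$ and the $\psi_i$ are narrow ray class characters modulo $p\fN$. Besides newform theory and strong multiplicity one, we use the following facts.

\begin{theorem}\label{thm:classical}\
\begin{enumerate}[(a)]
\item \textup{(Harder \cite{Har87}.)} For $K\in\{K_0,K_\sph\}$, the space $H^*(\Yb(K),\sH^{[\lambda]})\otimes_E\Qbar_p$ is the direct sum of a part with Eisenstein eigenvalues and a cuspidal part in degree $2$. The latter is the sum, over cuspidal $\Pi$ of weight $\lambda$, of four copies of the dual of the space of level $K$ vectors in $\Pi_{\mathrm f}$. This is compatible with Hecke correspondences.
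\item \textup{(See \cite{Tay}.)} For such a $\Pi$, the eigenvalues of the $\cT_\fq$ are the Frobenius traces of an irreducible representation $\operatorname{Gal}(\overline F/F)\to\GL_2(\Qbar_p)$.
\item \textup{(Jacquet--Shalika \cite{JS81}.)} If $\Pi_\fp$ is unramified, the roots $\alpha_\fp,\beta_\fp$ of its Hecke polynomial $X^2-\cT_\fp X+\Nm(\fp)\cS_\fp$ satisfy $|\beta_\fp/\alpha_\fp|<\Nm(\fp)$ in $\mathbb C$.
\end{enumerate}
\end{theorem}

Let $\Pi$ have weight $\lambda$, conductor $\fN$ and eigenvalues in $E$. Write
\[ \pr_\Pi:H^2(\Yb(K_\sph),\sH^{[\lambda]})(2)\longrightarrow M_E(\Pi)^* \]
for the projection to the four-dimensional $\Pi$-part. This is the dual Asai representation, in the realization of \cite[\S4.4]{LLZ18} and with the twist used in \cite{LS25}.

The central character of $\Pi$ is $\|\cdot\|^{-w}\omega_\Pi$ with $\omega_\Pi$ of finite order, and $\omega_\Pi(c)$ denotes the value at $c\in(\cO_F/\fN)^\times$. Let $\bc\in H(\Af)$ be the scalar with component $c$ at the primes dividing $c$, and $1$ elsewhere. Its natural (untransposed) action on $M_E(\Pi)^*$ is multiplication by $c^{-2w}\omega_\Pi(\bc)^{-1}=c^{-2w}\omega_\Pi(c)$.

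\subsection{The $p$-stabilization map}\label{sec:stabmap}

Suppose that $\Pi$ is \emph{ordinary}. This means that for each $\fp\mid p$ one root $\alpha_\fp$ becomes a $p$-adic unit on division by $p^{\sum t_i}$, the sum being over those $\sigma_i$ which induce $\fp$. The other root has larger valuation. Let $\vartheta_\Pi$ be the eigenvalue system of $\Pi$, extended by sending $U'_\fp$ to this unit.

Let $\Pra$ be the map from level $K_0$ to level $K_\sph$ obtained by expanding $\prod_{\fp}(1-\alpha_\fp^{-1}\delta_\fp)$ and replacing each group element $g$ by $g_*$. A spherical vector $W\ne0$ of $\Pi_\fp$ satisfies
\[ \cU_\fp W=(\alpha_\fp+\beta_\fp)W-\delta_\fp W,\qquad \cU_\fp\delta_\fp W=\alpha_\fp\beta_\fp W. \]
So $W-\alpha_\fp^{-1}\delta_\fp W$ spans the $\alpha_\fp$-eigenline in the two-dimensional space of Iwahori invariants. Dually, the map
\[ \pr_\alpha=\pr_\Pi\circ\Pra:H^2(\Yb(K_0),\sH^{[\lambda]})(2)\longrightarrow M_E(\Pi)^* \]
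satisfies $\pr_\alpha\circ\,\cU'_\fp=\alpha_\fp\pr_\alpha$ and $\pr_\alpha\circ\,\eo=\pr_\alpha$. It is an isomorphism on the generalized $\vartheta_\Pi$-eigenspace and kills the others.

\section{Control theorems}

\subsection{Ordinary cohomology as a functor}

Let $\fS=\varprojlim I_r/K_r$, the quotient of the diagonal torus of $G(\Zp)$ by $\cE$, and let $\Lambda=\cO[[\fS]]$. Let $\TT$ be the polynomial $\Lambda$-algebra on the symbols $\cT_\fq$, $\cS_\fq$ and $U'_\fp$.

Let $D$ be a $\Lambda$-module of finite cardinality. For large $r$, let $g\in I_r$ act on $D$ by the inverse of its image in $I_r/K_r$, and let the $\tau_\fp$ act trivially. Define
\[ \cF^i(D)=\eo H^i(\Yb(I_r),D). \]
The trace maps identify these groups for varying $r$, by Hida's argument. Indeed, put $J=I_r\cap\tau I_r\tau^{-1}$, so that $\tau^{-1}J\tau=I_{r+1}$. Pullback to level $J$ followed by $\tau_*$ is a map $\varphi$ from level $I_r$ to level $I_{r+1}$, and $\tr\circ\varphi=U'_p$. Since $I_r=I_{r+1}J$ and $I_{r+1}\cap J=I_{r+1}\cap\tau I_{r+1}\tau^{-1}$, we also have $\varphi\circ\tr=U'_p$.

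For a finitely generated $\Lambda$-module $D$, put $\cF^i(D)=\varprojlim\cF^i(D/D')$, over the open submodules $D'$. This is a compact $\Lambda$-module with actions of $\TT$ and of the Galois group. A submodule of $D$ carries the induced topology, and inverse limits of finite groups are exact. So the $\Lambda$-linear functors $\cF^i$ take short exact sequences to long exact sequences.

Shapiro's lemma for the modules $(\cO/p^r)[I_r/K_r]$, in the form $x\mapsto\tr(x\otimes1)$, gives
\[ \cF^i(\Lambda)=\varprojlim_r\eo H^i(\Yb(K_r),\cO/p^r), \]
with trace maps as transition maps. Thus $\bH=\cF^2(\Lambda)(2)$ is the module $\eo H^2_{\Iw}(Y_G(K_\infty)_{\Qbar},\cO)(2)$ of \cite{LS25}.

\subsection{Moment maps}

We regard a classical weight $\lambda$ as the character
\[ \diag(d,d')\longmapsto\prod_i\sigma_i(d)^{t_i}\sigma_i(d')^{k_i+t_i} \]
of $\fS$, and write $\cO[\lambda]$ for the corresponding quotient of $\Lambda$. (In \cite{LS25} the two diagonal entries are exchanged, both here and in the action of $\fS$.) The map $1\mapsto b_\lambda$ embeds $\cO[\lambda]/p^r$ in $\sH^{[\lambda]}_\cO/p^r$, compatibly with $I_r$ and the $\tau_\fp^{-1}$. The cokernel is killed by $\tau^{-r}$, so it has no ordinary cohomology. Hence
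\[ \cF^i(\cO[\lambda])=\eo H^i(\Yb(K_0),\sH^{[\lambda]}_\cO). \]
The map induced by $\Lambda\to\cO[\lambda]$ is then the moment map $\mom^\lambda$, given modulo $p^r$ by $x\mapsto\tr^{K_r}_{K_0}(x\otimes b_\lambda)$.

\begin{theorem}\label{thm:control}
Each $\cF^i(D)$ is finitely generated over $\Lambda$. Let $\fM$ be the kernel of a non-Eisenstein system $\TT\to\Qbar_p$ extending a classical weight $\lambda$. Then $\bH_\fM$ is flat over $\Lambda$, and $\mom^\lambda$ induces an isomorphism
\[ \bH_\fM\otimes_\Lambda\cO[\lambda]\cong\eo H^2(\Yb(K_0),\sH^{[\lambda]})(2)_\fM. \]
\end{theorem}

\begin{proof}
We argue twice by induction on the dimension of the support of $D$. Each time, a filtration of $D$ reduces us to $D=\Lambda/\fa$ with $\fa$ prime. For $f\in\Lambda\smallsetminus\fa$, the long exact sequence gives an injection
\begin{equation}\label{eq:inj}
\cF^i(D)/f\cF^i(D)\hookrightarrow\cF^i(D/fD),
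\end{equation}
and the inductive hypothesis applies to $D/fD$.

Finite generation is clear if $\fa$ is maximal. Otherwise take $f$ in the Jacobson radical, and apply the topological Nakayama lemma to \eqref{eq:inj}.

Next we show that $\cF^i(D)_\fM=0$ for all $D$ and all $i\ne2$. Let $\fP=\fM\cap\Lambda$, so that $\Lambda/\fP=\cO[\lambda]$. The claim is trivial if $\fa\not\subset\fP$. If $\fa=\fP$, it follows from Theorem \ref{thm:classical}(a), since $p\notin\fM$. If $\fa\subsetneq\fP$, take $f\in\fP\smallsetminus\fa$ and apply Nakayama's lemma over $\TT_\fM$ to \eqref{eq:inj}.

It follows that $D\mapsto\cF^2(D)_\fM$ is exact. Applying it to a presentation of $D$ gives $\cF^2(D)_\fM=\cF^2(\Lambda)_\fM\otimes_\Lambda D$, which proves both remaining assertions.
\end{proof}

\subsection{Construction of families}

Let $\cW$ be the rigid space of characters of $\fS$. The group $\cE$ is commensurable with the one-dimensional group of norm one scalars. So $\diag(d,d')\mapsto(d/d',\Nm d')$ is a local isomorphism from $\fS$ to $(\cO_F\otimes\Zp)^\times\times\Zp^\times$, and $(t_1,t_2,w)$ are local coordinates on $\cW$. A small disc about a classical weight $\lambda$ contains all weights whose coordinates satisfy $w\ge2t_i$ and are congruent to those of $\lambda$ modulo $(p^2-1)p^s$, for some large $s$. Hence classical weights are Zariski-dense in it.

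\begin{definition}[{cf.\ \cite[\S3.3]{LS25}}]
An ordinary family over an affinoid disc $\cC=\operatorname{Max}A\subset\cW$ is a $\Lambda$-algebra map $\uPi:\TT\to A$, together with a Hecke- and Galois-equivariant direct summand $M(\uPi)^*$ of $\bH\otimes_\Lambda A$, subject to two conditions.
\begin{enumerate}[(i)]
\item The summand is free of rank $4$, and $\TT$ acts on it through $\uPi$.
\item At each classical $\mu\in\cC$, the map $\uPi$ specializes to $\vartheta_{\Pi[\mu]}$ for an ordinary cuspidal $\Pi[\mu]$ of weight $\mu$ and conductor $\fN$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:family}
Every $\Pi$ as in \S\ref{sec:stabmap} is a specialization of an ordinary family.
\end{theorem}

\begin{proof}
Let $e$ be the narrow ray class number modulo $\fN$. Call a system $\vartheta:\TT\to\Qbar_p$ \emph{bad} if it has the form \eqref{eq:eis} with $m_i\in\widehat\ZZ$, or if $\vartheta(U'_\fp)^{2e}=1$ for some $\fp$. Since $\widehat\ZZ$ is compact, the bad systems form a closed set for pointwise convergence. The system $\vartheta_\Pi$ is not bad. The first possibility contradicts Theorem \ref{thm:classical}(b), by Chebotarev's theorem. The second gives $|\beta_\fp/\alpha_\fp|=\Nm(\fp)p^{\sum k_i}$, with the sum as in \S\ref{sec:stabmap}, and so contradicts (c).

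Let $\fM=\ker\vartheta_\Pi$, and let $\overline\TT$ be the image of $\TT$ in $\operatorname{End}_\Lambda\bH$, a finite $\Lambda$-algebra. The local ring $A_\lambda$ of $\cW$ at $\lambda$ is henselian, so $\overline\TT\otimes_\Lambda A_\lambda$ is a product of local rings. Let $\varepsilon$ be the idempotent of the factor belonging to $\vartheta_\Pi$. The finite $A_\lambda$-module $\varepsilon(\bH\otimes A_\lambda)$ is a summand of $\bH_\fM\otimes A_\lambda$. By Theorem \ref{thm:control} it is flat with four-dimensional fibre, hence free of rank $4$.

Over a small disc $\cC=\operatorname{Max}A$ about $\lambda$, the idempotent $\varepsilon$ is therefore defined and $M=\varepsilon(\bH\otimes A)$ is free of rank $4$. The characteristic polynomial of any $T\in\TT$ on $M$ specializes at $\lambda$ to $(X-\vartheta_\Pi(T))^4$. By continuity of roots, applied to finitely many $T$, we may shrink $\cC$ so that no bad system occurs in a fibre of $M$.

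Let $\mu\in\cC$ be classical, and let $\vartheta$ occur in the fibre $M_\mu\otimes\Qbar_p$. As $\varepsilon$ is a Hecke operator, this fibre contains the whole generalized $\vartheta$-eigenspace of $\bH\otimes_{\Lambda,\mu}\Qbar_p$. By Theorems \ref{thm:control} and \ref{thm:classical}(a), that eigenspace comes from a cuspidal representation $\Pi[\mu]$ with Iwahori-fixed vectors at $p$.

If $\Pi[\mu]_\fp$ were a twist of the Steinberg representation, we would have $\cU_\fp^2=\cS_\fp$ on its Iwahori-fixed line. The unit $\vartheta(U'_\fp)^2$ would then be a power of $p$ times $\omega_{\Pi[\mu]}(\fp)$, hence equal to $\omega_{\Pi[\mu]}(\fp)$, and $\vartheta$ would be bad. So $\Pi[\mu]$ is unramified and ordinary at $p$.

The eigenspace thus has dimension $4m$, where $m\ge1$ is the dimension of the level $\fN$ vectors in $\Pi[\mu]$. Since $\dim M_\mu=4$, we get $m=1$. Hence the conductor is $\fN$, and $\TT$ acts on $M_\mu$ by scalars. By the density of classical weights, $\TT$ acts on $M$ through a map $\uPi:\TT\to A$, and we take $M(\uPi)^*=M$.
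\end{proof}

\begin{corollary}\label{cor:fibre}
For any ordinary family and any classical $\mu\in\cC$, the map $\pr_\alpha\circ\mom^\mu$ factors through the projection of $\bH$ to the fibre of $M(\uPi)^*$ at $\mu$. It identifies this fibre with $M_E(\Pi[\mu])^*$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:control}, the generalized $\vartheta_{\Pi[\mu]}$-eigenspace of $\bH\otimes_{\Lambda,\mu}E$ has dimension $4$, so it is this fibre. Now apply \S\ref{sec:stabmap}.
\end{proof}

\section{Asai--Flach classes}

\subsection{Eisenstein classes}

Let $H$ act on row vectors by $\eta^{-1}\cdot v=v\eta$. The sheaf attached to $\Zp^2$ is the Tate module of the universal elliptic curve. Put $\sH^n=\TSym^n(\Zp^2)$, $v_0=(0,1)$ and $B_r=v_0+p^r\Zp^2$. The stabilizer of $B_r$ in $H(\Zp)$ is the level of $Y_1(Np^r)$.

\begin{theorem}[Beilinson, Kato, Kings]\label{thm:eis} Let $n\ge0$.
\begin{enumerate}[(a)]
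\item To each compact open $S\subset\Qp^2$ is attached a class $\Eis^n_S\in H^1(Y_H(\Gamma),\sH^n(1))[1/p]$, for any $\Gamma$ stabilizing $S$, compatibly with pullback. It is additive in $S$, and $\eta^{-1}\Eis^n_S=\Eis^n_{S\eta}$ for $\eta\in H(\Qp)$. For $S=\Zp^2$ it is Beilinson's class on $Y_1(N)$.
\item The Kummer classes $\kappa_r\in H^1(Y_1(Np^r),\Zp(1))$ of the Siegel units ${}_cg_{0,1/Np^r}$, for $r\ge1$, are compatible under traces.
\item The class
\[ {}_c\Eis^n_r=\varprojlim_{s\ge r}\tr\big(\kappa_s\otimes v_0^{\otimes n}\bmod p^s\big)\in H^1(Y_1(Np^r),\sH^n(1)) \]
becomes $(c^2-\bc)\Eis^n_{B_r}$ on inverting $p$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[\S7.1 and Theorem 7.2.2]{LSZ22}, with the Schwartz function away from $p$ fixed to be the indicator function of $(0,1)$ modulo $N$. Part (b) is in \cite[\S2]{Kat04}. Part (c) is the theorem of \cite{Kin15}, in the form given in \cite[\S\S4.4--4.5]{KLZ17}. There the operator $\bc$ is written $c^{-n}\langle c\rangle$; the two agree because the rational scalar $c$ acts as $c^{-n}$.

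\subsection{Classes of spherical and Iwahori level}

Fix a classical weight $\lambda$ and $0\le j\le\min(k_1,k_2)$. Put
\[ n=k_1+k_2-2j,\qquad h=t_1+t_2+j,\qquad C_j=j!\tbinom{k_1}{j}\tbinom{k_2}{j}. \]
For a row vector $v$ let $v[i]$ be the linear form $v\binom{x_i}{y_i}$. The rule
\[ \br(v^{\otimes n})=v[1]^{k_1-j}\,v[2]^{k_2-j}\,(x_2y_1-x_1y_2)^j \]
is homogeneous of degree $n$ in $v$ with integer coefficients, so it defines a linear map $\sH^n\to\sH^{[\lambda]}_\cO\otimes\det^h$. This map is $H$-equivariant. The Weil pairing identifies the sheaf $\det^{-1}$ with $\Zp(1)$, so we obtain a map of sheaves $\br:\sH^n\to\sH^{[\lambda]}_\cO(-h)$ on the modular curves. An isogeny multiplies the Weil pairing by its degree, so on cohomology with $E$-coefficients
\begin{equation}\label{eq:twist}
\eta\circ\br=\|\det\eta\|^h\,\br\circ\,\eta\qquad(\eta\in H(\Af)).
\end{equation}
If symmetric tensors are identified with polynomials by $v^{\otimes k_i}\mapsto v[i]^{k_i}$, then $C_j\br$ is the Clebsch--Gordan map of \cite[\S5.1]{KLZ20} and \cite{LLZ18}.

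\begin{definition}
For $g\in G(\Qp)$ and $S\subset\Qp^2$ compact open, put
\[ [g,S]_K=\frac{C_j}{[H(\Zp):\Gamma]}\ g_*\big(\br\Eis^n_S\big)\in H^3(Y_G(K),\sH^{[\lambda]}(2-h)), \]
where the pushforward is from any sufficiently small level $\Gamma$.
\end{definition}

This is independent of $\Gamma$, is additive in $S$, and depends only on the coset $gK$. It obeys two rules:
\begin{align}
[\eta g,S]_K&=|\det\eta|_p^{-h}\,[g,S\eta]_K\qquad(\eta\in H(\Qp)),\tag{R1}\label{R1}\\
[K\theta K']'\,[g,S]_K&=\sum_{\gamma\in K\theta K'/K'}[g\gamma,S]_{K'}.\tag{R2}\label{R2}
\end{align}
The first follows from $(\eta g)_*=g_*\circ\eta^{-1}$, together with \eqref{eq:twist} and Theorem \ref{thm:eis}(a). The second is Lemma \ref{lem:mackey}, with $\Gamma$ small enough to fix each coset $g\gamma K'$.

Let $\partial$ be the Hochschild--Serre edge map. It sends a class in $H^3$ which vanishes over $\Qbar$ to Galois $H^1$ of the geometric $H^2$. For $\Pi$ as in \S\ref{sec:asai}, Theorem \ref{thm:classical} provides a Hecke operator $T_\Pi$ over $E$, away from $p\fN$, which has eigenvalue $1$ on $\Pi$ and kills $H^3(\Yb(K),\sH^{[\lambda]})$ for $K=K_0$ and $K_\sph$. The Abel--Jacobi map $\AJ_\Pi=\pr_\Pi\circ\,\partial\circ T_\Pi$ is independent of this choice and is Hecke-equivariant.

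\begin{definition}
The Asai--Flach class of $\Pi$ is
\[ \AF^{[\Pi,j]}=\AJ_\Pi\,[1,\Zp^2]_{K_\sph}\in H^1(\QQ,M_E(\Pi)^*(-h)). \]
The class of Iwahori level is $\AF_0^{[\lambda,j]}=(p^2-1)[1,B_1]_{K_0}$.
\end{definition}

These come from Beilinson's classes on $Y_1(N)$ and $Y_1(Np)$ respectively. The first is the class of \cite[Definition 4.4.6]{LLZ18}, where the pushforward is taken in two steps through $G^*$.

\begin{remark}
The opposite sign convention for the Weil pairing changes these classes by $(-1)^j$. This is the value at $(\lambda,h)$ of the element $(\diag(-1,1),-1)$ of $\fS\times\Zp^\times$. So Theorem \ref{thm:main} does not depend on the convention.
\end{remark}

\begin{theorem}[$p$-stabilization relation]\label{thm:pstab}
For ordinary $\Pi$ we have
\[ \AJ_\Pi\big(\Pra\AF_0^{[\lambda,j]}\big)=\cR(p^{-1-h})\,\AF^{[\Pi,j]}. \]
\end{theorem}

The proof uses only \eqref{R1} and \eqref{R2}, and is given in \S\ref{sec:pstab}.

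\section{Families of Asai--Flach classes}

\subsection{The Iwasawa class}

For $r\ge1$, let $\Gamma_r\subset H(\Zp)$ be the principal congruence subgroup of level $p^r$, and put
\[ \gamma_r=\stbt{1}{a}{0}{1}\tau^r=\stbt{p^r}{a}{0}{1}. \]
Then $\gamma_r^{-1}\Gamma_r\gamma_r\subset K_r$. The identification $\det^{-1}\cong\Zp(1)$ gives compatible primitive $p^r$-th roots of unity $\zeta_r$ on the curves $Y_H(\Gamma_r)$, which make them schemes over $\QQ(\mu_{p^r})$. Pushing forward from level $\Gamma_r$, define
\begin{align*}
\xi_r&=\gamma_{r,*}(\kappa_r)\in H^3\big(Y_G(K_r)_{\QQ(\mu_{p^r})},\cO(2)\big),\\
\xi_r^{[\lambda,j]}&=\gamma_{r,*}\big(\br{}_c\Eis^n_r\big)\in H^3\big(Y_G(K_0),\sH^{[\lambda]}_\cO(2-h)\big).
\end{align*}

\begin{proposition}\label{prop:norm}
We have $\tr\xi_{r+1}=U'_p\,\xi_r$, where the trace lowers both the level and the field. Likewise $\xi_{r+1}^{[\lambda,j]}=U'_p\,\xi_r^{[\lambda,j]}$.
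\end{proposition}

\begin{proof}
The group $\Gamma_r$ permutes the $p^2$ cosets of $p^{r+1}\Zp^2$ in $B_r$ transitively. Let $\Gamma'$ be the stabilizer of $B_{r+1}$. Then $Y_H(\Gamma')\to Y_H(\Gamma_r)$ is the pullback of $Y_1(Np^{r+1})\to Y_1(Np^r)$. By trace-compatibility, $\xi_r=\gamma_{r,*}(\kappa_{r+1}|_{\Gamma'})$.

For $s,s'\in\ZZ$ we have
\[
\stbt{1+p^rs}{p^rs'}{0}{1}\gamma_{r+1}=\gamma_r\stbt{p}{sa+s'}{0}{1}\stbt{1+p^rs}{0}{0}{1}.
\]
The first matrix lies in $\Gamma'$ and the last in $K_r$. Since $sa+s'$ runs through $\cO_F/p$, \eqref{eq:cosets} shows that the $p^2$ cosets in $\gamma_rK_r\tau K_r/K_r$ form the $\Gamma'$-orbit of $\gamma_{r+1}K_r$. The stabilizer contains $\Gamma_{r+1}$, which has index $p^2$ in $\Gamma'$, so it equals $\Gamma_{r+1}$. Lemma \ref{lem:mackey} now gives the first formula. For the second, replace $K_r$ by $K_0$ and the $\kappa_r$ by the trace-compatible classes $\br{}_c\Eis^n_r$.
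\end{proof}

The classes $z_r=(U'_p)^{-r}\eo\xi_r\bmod p^r$ are therefore compatible under traces. The image of $z_r$ in the finite group $H^3(\Yb(K_r),\cO/p^r(2))$ is a norm of an invariant class from $\QQ(\mu_{p^s})$, for every $s\ge r$. For large $s$ the invariants stabilize and each further norm is multiplication by $p$, so this image is zero.

\begin{definition}
We set $z_\infty=(\partial z_r)_{r\ge1}\in H^1_{\Iw}(\QQ(\mu_{p^\infty}),\bH)$.
\end{definition}

\subsection{Its moments}

Let $\mom^{\lambda,h}$ be the composite of $\mom^\lambda$ with specialization at the twist $(-h)$. Modulo $p^r$ it is cup product with $b_\lambda\otimes\zeta_r^{\otimes(-h)}$, followed by the trace from $Y_G(K_r)_{\QQ(\mu_{p^r})}$ to $Y_G(K_0)$. This description also applies to classes in $H^3$, and the map commutes with $\partial$ and $U'_p$.

\begin{theorem}\label{thm:iwahori}
With $E$-coefficients,
\[
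\mom^{\lambda,h}(z_\infty)=\frac{1}{(-\sqrt{\Delta_F})^jC_j}\ \partial\Big[(c^2-c^{2h}\bc)\big(1-p^h(\cU'_p)^{-1}\big)\,\eo\AF_0^{[\lambda,j]}\Big].
\]
\end{theorem}

\begin{proof}
Modulo $p^r$ we have ${}_c\Eis^n_r=\kappa_r\otimes v_0^{\otimes n}$, and $\gamma_r^{-1}$ substitutes $\sigma_i(a)y_i$ for $x_i$. Thus
\[
\gamma_r^{-1}\big(y_1^{k_1-j}y_2^{k_2-j}(x_2y_1-x_1y_2)^j\big)\equiv(-\sqrt{\Delta_F})^j\,b_\lambda\pmod{p^r}.
\]
By the projection formula, $\xi_r^{[\lambda,j]}\equiv(-\sqrt{\Delta_F})^j\mom^{\lambda,h}(\xi_r)$ modulo $p^r$. Apply $(U'_p)^{-r}\eo$, use Proposition \ref{prop:norm}, and let $r\to\infty$. This gives
\begin{equation}\label{eq:moment}
(-\sqrt{\Delta_F})^j\mom^{\lambda,h}(z_\infty)=\partial\big[(U'_p)^{-1}\eo\,\xi_1^{[\lambda,j]}\big].
\end{equation}

It remains to compute $\xi_1^{[\lambda,j]}$. All symbols below have level $K_0$. The index of $\Gamma_1$ in $H(\Zp)$ is $(p^2-1)(p^2-p)$, so Theorem \ref{thm:eis}(c) and \eqref{eq:twist} give
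\begin{equation}\label{eq:bottom}
C_j\,p^{t_1+t_2}\,\xi_1^{[\lambda,j]}=(c^2-c^{2h}\bc)(p^2-1)(p^2-p)\,[\gamma_1,B_1].
\end{equation}
The factor $p^{t_1+t_2}$ undoes the normalization of $\gamma_1^{-1}$. By \eqref{R2},
\[ \cU'_p[1,B_1]=\sum_{0\le s,s'<p}\big[\stbt{p}{sa+s'}{0}{1},B_1\big]. \]
If $s\ne0$, the matrix lies in $\stbt{s}{s'}{0}{1}\gamma_1K_0$, and $\stbt{s}{s'}{0}{1}$ stabilizes $B_1$. By \eqref{R1}, each of these $p^2-p$ terms equals $[\gamma_1,B_1]$.

If $s=0$, the matrix lies in $H(\Qp)$, and by \eqref{R1} the term is $p^h[1,B']$ with $B'=p^2\Zp\times(1+p\Zp)$. The $p$ translates of $B'$ by the elements $\stbt{1}{0}{pm}{1}$ of $K_0\cap H(\Zp)$, for $0\le m<p$, partition $B_1$. So these $p$ terms add up to $p^h[1,B_1]$. Therefore
\[ (p^2-p)[\gamma_1,B_1]=(\cU'_p-p^h)[1,B_1]. \]
Substitute this into \eqref{eq:bottom} and then into \eqref{eq:moment}, using $\cU'_p=p^{t_1+t_2}U'_p$.
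\end{proof}

\subsection{Projection to a family}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about the family are Theorem \ref{thm:family} and Corollary \ref{cor:fibre}. Let ${}_c\mathcal{AF}(\uPi)$ be the image of $z_\infty$ under $\bH\to M(\uPi)^*$. By the corollary, its specialization at $(\lambda,h)$ is $\pr_\alpha\mom^{\lambda,h}(z_\infty)$.

On the domain of $\partial$, the map $\pr_\alpha\circ\,\partial$ agrees with $\pr_\alpha\circ\,\partial\circ T_\Pi=\AJ_\Pi\circ\Pra$. The latter map turns $\bc$ into $c^{-2w}\omega_\Pi(c)$, turns $\cU'_p$ into $\alpha_p$, and turns $\eo$ into $1$. By Theorem \ref{thm:iwahori}, the specialization is therefore
\[
\frac{\big(c^2-c^{2(h-w)}\omega_\Pi(c)\big)\big(1-p^h/\alpha_p\big)}{(-\sqrt{\Delta_F})^jC_j}\ \AJ_\Pi\big(\Pra\AF_0^{[\lambda,j]}\big).
\]
Theorem \ref{thm:pstab} completes the proof.
\end{proof}

\section{Proof of the $p$-stabilization relation}\label{sec:pstab}

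Write $Z(g,S)=\AJ_\Pi[g,S]_{K_\sph}$, and put
\[ L=\Zp^2,\qquad S_0=p\Zp\times\Zp^\times,\qquad X=p^{-1-h},\qquad\rho=\alpha_p\beta_pX^2. \]
We abbreviate $Z(1,L)=\AF^{[\Pi,j]}$ to $\AF$. The scalar $p$ acts on $\Pi_p$ by $\alpha_p\beta_p/p^2$. Computing $Z(pg,S)$ once by \eqref{R1} and once by \eqref{R2} gives
\begin{equation}\label{eq:central}
Z(g,pS)=\rho\,Z(g,S).
\end{equation}
The set $S_0$ is the disjoint union of $p-1$ multiples of $B_1$ by units. So, if $g$ is a product of distinct $\delta_\fp$, the two rules give
\[ \ell(g):=\AJ_\Pi\big(g_*\AF_0^{[\lambda,j]}\big)=(p^2-1)Z(g,B_1)=(p+1)Z(g,S_0). \]

The $H(\Zp)$-translates of $S_0$ correspond to the $p+1$ lines in $\mathbb F_p^2$. They partition $L\smallsetminus pL$, and $p$ of them partition $\Zp\times\Zp^\times=p^{-1}S_0\delta$. By \eqref{R1} and \eqref{eq:central}, whether $p$ is inert or split,
\begin{equation}\label{eq:two}
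\begin{aligned}
\ell(1)&=(1-\rho)\AF,\\
\ell(\delta)&=(p+1)p^hZ(1,S_0\delta)=p^{h+1}\rho\,\ell(1)=\alpha_p\beta_pX(1-\rho)\AF.
\end{aligned}
\end{equation}

\subsection{Inert primes}

The left-hand side of Theorem \ref{thm:pstab} is $\ell(1)-\ell(\delta)/\alpha_p$. By \eqref{eq:two} this equals $(1-\beta_pX)(1-\rho)\AF=\cR(X)\AF$.\qed

\subsection{Split primes}

Write $\delta_i,\alpha_i,\beta_i$ for $\delta_{\fp_i},\alpha_{\fp_i},\beta_{\fp_i}$. The group $H(\Zp)$ surjects onto each factor of $K_\sph$. So for $g=\delta_i^{\pm1}$ it permutes the $p+1$ cosets in $K_\sph gK_\sph/K_\sph$ transitively, and it fixes $L$. By the two rules, $(p+1)Z(g,L)$ is $\AF$ times the eigenvalue of this double coset on $\Pi$. That is,
\[ (p+1)Z(\delta_i,L)=(\alpha_i+\beta_i)\AF,\qquad(p+1)Z(\delta_i^{-1},L)=p(\alpha_i^{-1}+\beta_i^{-1})\AF. \]
Now $S_0=p(L\delta^{-1}\smallsetminus L)$. Since $\delta_1=\delta\delta_2^{-1}$, rule \eqref{R1} gives $Z(\delta_1,L\delta^{-1})=p^hZ(\delta_2^{-1},L)$. Hence
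\[ \ell(\delta_1)=\rho\,\big(X^{-1}(\alpha_2^{-1}+\beta_2^{-1})-\alpha_1-\beta_1\big)\AF, \]
and symmetrically for $\ell(\delta_2)$.

Put $u_1=\beta_1\alpha_2X$, $u_2=\alpha_1\beta_2X$ and $u_3=\beta_1\beta_2X$, so that $\rho=u_1u_2$. Our formulae read
\begin{gather*}
\ell(1)=(1-u_1u_2)\AF,\qquad\ell(\delta)/\alpha_p=u_3(1-u_1u_2)\AF,\\
\ell(\delta_i)/\alpha_i=(u_i+u_3-u_1u_2-u_iu_3)\AF.
\end{gather*}
The left-hand side of Theorem \ref{thm:pstab} is therefore
\begin{align*}
\Big(\ell(1)-\frac{\ell(\delta_1)}{\alpha_1}\Big)-\Big(\frac{\ell(\delta_2)}{\alpha_2}-\frac{\ell(\delta)}{\alpha_p}\Big)
&=(1-u_1)(1-u_3)\AF-u_2(1-u_1)(1-u_3)\AF\\
&=\cR(X)\AF,
\end{align*}
as required.\qed

\end{document}
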